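\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\OST}{\mathsf{OST}}
\newcommand{\Proph}{\mathsf{Proph}}
\newcommand{\ExAnte}{\mathsf{ExAnte}}
\newcommand{\Bench}{\mathsf{Bench}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vr}{\mathbf{r}}

\title{Tightness with One Counterexample:\\
A Short Proof for Static Thresholds in Prophet Inequalities}
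\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Static thresholds are the simplest policies for selecting $k$ out of $n$ independent valuations online. \citet{JMZ} determined their tight guarantee for every $k$ and $n$. They showed that it is the same whether or not the threshold may depend on the cardinal valuations, and whether the benchmark is the prophet or the ex-ante relaxation. Their proof uses LP duality, a minimax theorem, and the solution by \citet{CDL} of an optimization problem over sums of Bernoulli variables.

We give a short, self-contained proof that needs none of these. The policy places its threshold at a fixed quantile of the $k$-th largest valuation among all agents but the last, and Newton's inequalities show that it then fills enough slots. A single explicit instance, analyzed by one derivative, matches the guarantee. We also recover the Poisson limit as $n\to\infty$, and show that its distance from $1$ is $(1+o(1))\sqrt{\log k/k}$.
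\end{abstract}

\section{Introduction}

Multi-unit prophet inequalities measure the cost of allocating a limited supply online. A decision maker holds $k$ slots and meets $n>k$ agents one at a time. The valuations are independent with known distributions, and each agent must be accepted or rejected on arrival. Performance is compared either with a \emph{prophet}, who takes the $k$ largest valuations, or with the larger \emph{ex-ante relaxation}, which respects the supply only in expectation.

A \emph{static threshold} policy fixes one bar in advance and accepts the first $k$ agents who clear it. For $k=1$ such a policy earns half of the prophet's value \citep{SC}, which is optimal among all online policies \citep{KS}. For large $k$ it loses a fraction $O(\sqrt{\log k/k})$ \citep{HKS}. \citet{CDL} gave a guarantee for each $k$, using a threshold that is \emph{oblivious}: it depends on the probabilities of the ranked types, but not on their valuations. The first principal result of \citet{JMZ} is that no static threshold, oblivious or not, has a better guarantee.

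The goal of this paper is an elementary proof of that theorem for every fixed $k$ and $n$. The results of \citet{JMZ} on adaptive policies and on the IID setting are separate, and we do not revisit them.

\subsection{Main Technique}

Let $X$ be the number of agents, among the first $n-1$, who clear the bar. A threshold earns a fraction $\alpha$ of the ex-ante value as soon as
\begin{equation}\label{eq:two}
\Pr[X<k]\ge\alpha\qquad\text{and}\qquad \bE[\min\{X,k\}]\ge\alpha k .
\end{equation}
This is the revenue and utility argument of \citet{SC} and \citet{CDL}. Two difficulties remain: finding the worst distribution of $X$, and showing that a threshold tuned to the valuations cannot do better than~\eqref{eq:two} suggests.

\paragraph{The worst distribution.}
\citet{CDL} equalize the two quantities in~\eqref{eq:two} and then minimize their common value over the means of the Bernoulli summands of $X$, through a chain of reductions. We instead set the threshold so that the first condition holds with equality, and compare $X$ directly with the binomial variable that has the same value of $\Pr[X<k]$. By Newton's inequalities, the points where $X$ has at least as much mass as the binomial form an interval. This interval must reach $k$ or beyond. Hence, below $k$, the mass of $X$ sits to the right of the binomial's, which gives the second condition.

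\paragraph{The matching instance.}
\citet{JMZ} dualize a semi-infinite LP, bound mixtures of thresholds, and remove the mixtures by Sion's minimax theorem and a unimodality computation. We keep the shape of their hard distributions, namely $n-1$ sure agents followed by a rare large one. We write down the large valuation at which the balanced threshold satisfies the first-order condition, and the sign of that same derivative shows it is optimal.

\subsection{New Results}

The main contribution is the proof, all of which is in Appendix~\ref{app:main}. Beyond elementary probability and calculus, it cites nothing.
\begin{enumerate}
\item We prove that the four tight guarantees $\ST/\Proph$, $\ST/\ExAnte$, $\OST/\Proph$ and $\OST/\ExAnte$ equal one explicit binomial constant $\alpha_{k,n}$ (Theorem~\ref{thm:main}). Corollary~\ref{cor:forms} gives the forms in which this appears in \citet[Theorems~5 and~6, Corollary~1]{JMZ}.
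\item We recover the Poisson limit $\alpha_k$ of $\alpha_{k,n}$, and show that $1-\alpha_k\sim\sqrt{\log k/k}$ (Proposition~\ref{prop:rate}). This adds the leading constant to the order obtained in \citet[Proposition~3]{JMZ}.
\end{enumerate}

\subsection{Further Related Work}

\paragraph{Sums of Bernoulli Variables.}
The statement of our comparison (Lemma~\ref{lem:compare}) is not new. It follows from the Bernoulli Sum Lemma of \citet{JJLZ}, which was developed for revenue gaps in auctions and is proved by averaging pairs of variables. \citet{AM} treat general Bernoulli optimization problems with one constraint, and show that the means can be restricted to three values $\{0,p,1\}$. Our route is the sign-change argument for relative log-concavity \citep{Whitt}. In particular, \citet{Yu} notes that Newton's inequalities make a Bernoulli sum log-concave relative to a binomial, and deduces the comparison of \citet{Hoeffding} for equal means. We run that argument with a tail probability matched in place of the mean. We have not seen it applied to static thresholds before.

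\paragraph{Static Thresholds.}
\citet{CDHW} restate the construction of \citet{JMZ} as an instance parametrized by the last agent's contribution, and express its ratio as a min--max problem. Lemma~\ref{lem:upper} solves this problem directly for each finite $n$. For random arrival order, \citet{AM} also fix one statistic of the threshold at the target guarantee, and also give a hard instance with an explicit large valuation.

\section{Problem Classes Considered and Notation}\label{sec:model}

We use the model of \citet{JMZ}. Fix $n>k\ge1$ and write $N=n-1$, so that $N\ge k$. Agents arrive in the order $1,\ldots,n$. Agent $i$ independently draws type $j\in\{1,\ldots,m\}$ with probability $p_{ij}$, and then has valuation $R_i=r_j$, where $r_1\ge\cdots\ge r_m\ge0$. An instance $I=(\vG,\vr)$ consists of the type distributions $\vG=(m,(p_{ij}))$ and the valuations $\vr$.

\begin{definition}[Benchmarks]
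$\Proph(I)$ is the expected sum of the $k$ largest valuations, and
\[
\ExAnte(I)=\max\Big\{\sum_j r_ja_j:\ \sum_j a_j\le k,\ \ 0\le a_j\le\sum_i p_{ij}\ \ \forall j\Big\}.
\]
\end{definition}

The expected numbers of agents of each type taken by the prophet are feasible for this program, so $\Proph(I)\le\ExAnte(I)$.

\begin{definition}[Static Threshold Policies]
A policy $\pi=(J,\rho)$ has $J\in\{1,\ldots,m\}$ and $\rho\in(0,1]$. Types $j<J$ are \emph{eligible}, type $J$ is eligible according to an independent coin of bias $\rho$, and other types are not. The policy accepts eligible agents while slots remain, and $\ALG_\pi(I)$ is the expected sum of their valuations. We write $X_\pi$ for the number of eligible agents among the first $N$.
\end{definition}

\begin{definition}[Tight Guarantees]
For $\Bench\in\{\Proph,\ExAnte\}$, the non-oblivious and oblivious guarantees are
\[
\ST/\Bench=\inf_{\vG}\inf_{\vr}\sup_\pi\frac{\ALG_\pi(I)}{\Bench(I)},
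\qquad
\OST/\Bench=\inf_{\vG}\sup_\pi\inf_{\vr}\frac{\ALG_\pi(I)}{\Bench(I)},
\]
where instances with $\Bench(I)=0$ are omitted.
\end{definition}

Choosing $\pi$ before $\vr$ can only lower the value, and so can enlarging the benchmark. Thus $\OST/\ExAnte$ is the smallest of the four guarantees and $\ST/\Proph$ is the largest.

\begin{definition}[$A$, $B$, $\alpha_{k,n}$]
For a random count $Z$, let
\[
A(Z)=\Pr[Z<k]\qquad\text{and}\qquad B(Z)=\bE[\min\{Z,k\}]/k,
\]
abbreviated $A(q)$ and $B(q)$ when $Z\sim\Bin(N,q)$. As $q$ goes from $0$ to $1$, $A(q)$ falls from $1$ to $0$ and $B(q)$ rises from $0$ to $1$, both strictly and continuously. Let $q^*\in(0,1)$ be the point where they meet, and let $\alpha_{k,n}=A(q^*)=B(q^*)\in(0,1)$.
\end{definition}

By these monotonicities,
\begin{equation}\label{eq:between}
\min\{A(q),B(q)\}\le\alpha_{k,n}\le\max\{A(q),B(q)\}\qquad\forall q\in[0,1].
\end{equation}

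\section{Tight Guarantees for Static Thresholds in the Non-IID Setting}\label{sec:main}

We show that $\alpha_{k,n}$ bounds the smallest guarantee from below and the largest from above. The three lemmas of this section are proved in Appendix~\ref{app:main}.

\subsection{Lower Bound for $\OST/\ExAnte$}

The first lemma says that, for a given chance of having a slot left, identical agents fill the fewest slots.

\begin{lemma}[Binomial Comparison]\label{lem:compare}
Let $X$ be a sum of $N$ independent Bernoulli variables with arbitrary means, and let $q\in(0,1)$. If $A(X)=A(q)$, then $B(X)\ge B(q)$.
\end{lemma}

Taking $q=q^*$, equality in the first condition of~\eqref{eq:two} implies the second. A threshold therefore has only one statistic to match.

\begin{lemma}\label{lem:lower}
For every $\vG$ there is a policy $\pi$ with $A(X_\pi)=\alpha_{k,n}$. It satisfies $\ALG_\pi(I)\ge\alpha_{k,n}\ExAnte(I)$ for every $I=(\vG,\vr)$.
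\end{lemma}

\subsection{Upper Bound for $\ST/\Proph$}

For $q\in(0,1)$, let $W_q\sim\Bin(N-1,q)$ and define
\[
h(q)=\frac{\Pr[W_q\le k-1]}{\Pr[W_q=k-1]},\qquad M=h(q^*).
\]
When the first $N$ agents are each eligible with probability $q$, the ratio $h(q)$ is the marginal number of slots filled per unit of probability of running out. The next instance makes the last agent worth exactly this rate at $q^*$.

\begin{lemma}\label{lem:upper}
For $\eps\in(0,1)$, let $I_\eps$ be the instance in which agents $1,\ldots,N$ have valuation $1$, while agent $n$ has valuation $1+M/\eps$ with probability $\eps$ and $0$ otherwise. Every static threshold policy $\pi$ satisfies $\ALG_\pi(I_\eps)\le(\alpha_{k,n}+\eps)\Proph(I_\eps)$.
\end{lemma}

\subsection{Equivalence of Oblivious and Non-oblivious Static Thresholds}

Lemma~\ref{lem:lower} gives $\OST/\ExAnte\ge\alpha_{k,n}$, and Lemma~\ref{lem:upper} with $\eps\to0$ gives $\ST/\Proph\le\alpha_{k,n}$. As these are the smallest and largest of the four guarantees, we have proved the main theorem.

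\begin{theorem}[\citealp{JMZ}]\label{thm:main}
For all $n>k\ge1$,
\[
\ST/\Proph=\ST/\ExAnte=\OST/\Proph=\OST/\ExAnte=\alpha_{k,n}.
\]
\end{theorem}

\begin{example}
For $k=1$ we have $B=1-A$ and $h\equiv1$, so $\alpha_{1,n}=1/2$ and $M=1$. This is the classical prophet inequality with its usual hard instance. For $n=k+1$ we have $A(q)=1-q^k$ and $B(q)=q$. Here Lemma~\ref{lem:compare} is the AM--GM inequality, and $\alpha_{k,k+1}$ is the positive root of $\alpha+\alpha^k=1$.
\end{example}

\begin{remark}[General Distributions]
Let $V$ be the $k$-th largest of $R_1,\ldots,R_N$. For a threshold $t$, as the tie-break probability goes from $0$ to $1$, $A(X_\pi)$ moves continuously from $\Pr[V\le t]$ to $\Pr[V<t]$. So the policy of Lemma~\ref{lem:lower} is a threshold at an $\alpha_{k,n}$-quantile of $V$. With this description, the proof applies to all nonnegative valuations with finite means.
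\end{remark}

\section{Equivalent Formulations and Asymptotics}\label{sec:more}

\citet{JMZ} express the guarantees through their Type Coverage problem. Let $D_j$ be the number of agents of type at most $j$. Let $Q_j=\bE[\min\{D_j,k\}]$ for the prophet, and $Q_j=\min\{\bE[D_j],k\}$ for the ex-ante relaxation. Let $C_j(\pi)$ be the expected number of agents of type at most $j$ that $\pi$ accepts. For a static threshold, the state equations of their LPs compute the distribution of the number of remaining slots, and the covering constraints read
\begin{equation}\label{eq:cover}
\theta\,Q_j\le\bE[C_j(\pi)]\qquad\forall j .
\end{equation}
The \emph{Type Coverage value} of $\vG$ is the supremum of $\theta$ satisfying~\eqref{eq:cover}, over deterministic $\pi$ in the case of $\OST$ and over random $\pi$ in the case of $\ST$. The next two statements are proved in Appendix~\ref{app:more}.

\begin{corollary}\label{cor:forms}
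Each of the following equals $\alpha_{k,n}$:
\begin{enumerate}
\item[(a)] $\inf_{\vG}\sup_\pi\min\{A(X_\pi),B(X_\pi)\}$;
\item[(b)] the minimum of $A(X)$ over sums $X$ of $n-1$ independent Bernoulli variables with $A(X)=B(X)$;
\item[(c)] the infimum over $\vG$ of each of the four Type Coverage values.
\end{enumerate}
\end{corollary}

Finally, we let $n$ and then $k$ grow. Let $\lambda_k$ be the unique solution of $A(\Pois(\lambda))=B(\Pois(\lambda))$, and let $\alpha_k$ be the common value. This is the guarantee of \citet{CDL}.

\begin{proposition}\label{prop:rate}
For each $k$, $\alpha_{k,n}$ is nonincreasing in $n$ and converges to $\alpha_k$. As $k\to\infty$,
\[
\alpha_k=1-(1+o(1))\sqrt{\log k/k}.
\]
\end{proposition}

\section{Concluding Remarks}

We have derived the tight guarantee of static thresholds from two facts about the binomial distribution. Every Bernoulli sum is log-concave relative to it, and its trade-off between filling slots and keeping one free is concave. The first fact gives the policy's guarantee and the second gives the hard instance.

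The LP framework of \citet{JMZ} also covers adaptive policies, to which our argument does not extend as it stands. The reason is that the eligibility indicators are no longer independent once the threshold depends on the remaining supply. It would be interesting to know whether a similar comparison holds for policies with a small number of thresholds.

\appendix

\section{Missing Proofs for Section~\ref{sec:main}}\label{app:main}

In both appendices we write $\alpha=\alpha_{k,n}$.

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Let $\tau_1,\ldots,\tau_N\in[0,1]$ be the means. For $0\le j\le N$, put $f_j=\Pr[X=j]$, $g_j=\Pr[\Bin(N,q)=j]>0$ and $w_j=f_j/g_j$. Then
\[
P(u,v):=\prod_{i=1}^N\Big(\frac{1-\tau_i}{1-q}\,u+\frac{\tau_i}{q}\,v\Big)=\sum_{j=0}^N\binom Nj w_j\,u^{N-j}v^j .
\]
We recall the classical proof of Newton's inequalities \citep[Theorem~51]{HLP}. A partial derivative of a product of real linear forms in $u,v$ is again such a product, up to a constant factor that may be zero. (Set the other variable to $1$ and apply Rolle's theorem.) So for $0<j<N$, the quadratic
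\[
\partial_u^{\,N-j-1}\partial_v^{\,j-1}P=\tfrac{N!}{2}\big(w_{j-1}u^2+2w_juv+w_{j+1}v^2\big)
\]
has nonnegative discriminant, that is, $w_j^2\ge w_{j-1}w_{j+1}$. The support of $X$ is an interval of integers, so $\log w_j$ is concave on it. Hence $S=\{j:f_j\ge g_j\}=\{j:w_j\ge1\}$ is an interval.

Since $f$ and $g$ have equal mass on $\{k,\ldots,N\}$, the interval $S$ contains some index that is at least $k$. Let $s=\min S$. Then $f_j<g_j$ for $j<s$, and $f_j\ge g_j$ for $s\le j<k$. Using the equality of masses first on $\{j\ge k\}$ and then on $\{j<k\}$,
\[
k\big(B(X)-B(q)\big)=\sum_{j<k}j\,(f_j-g_j)=\sum_{j<k}(j-s)(f_j-g_j)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
As $J-1+\rho$ increases through $(0,m]$, each agent's probability of being eligible moves continuously from $0$ to $1$. So $A(X_\pi)$ moves continuously from $1$ to $0$, and equals $\alpha$ at some $\pi$ determined by $\vG$ alone. Lemma~\ref{lem:compare} with $q=q^*$ gives $B(X_\pi)\ge\alpha$.

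Fix $\vr$ and let $t=r_J$. Each accepted agent contributes $t+(R_i-t)^+$. At least $\min\{X_\pi,k\}$ agents are accepted, hence at least $\alpha k$ in expectation. An agent with $R_i>t$ is accepted whenever fewer than $k$ of its predecessors are eligible. That event is independent of $R_i$ and has probability at least $A(X_\pi)=\alpha$. Therefore
\[
\ALG_\pi(I)\ge\alpha\Big(kt+\sum_{i=1}^n\bE[(R_i-t)^+]\Big).
\]
The quantity in parentheses is at least $\ExAnte(I)$, because every feasible $(a_j)$ has
\[
\sum_jr_ja_j\le t\sum_ja_j+\sum_j(r_j-t)^+a_j\le kt+\sum_{i=1}^n\bE[(R_i-t)^+].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Since $N\ge k$, we have $\Proph(I_\eps)=k+M$. Under any static threshold, the first $N$ agents are eligible independently with a common probability $q\in[0,1]$. They contribute $kB(q)$. The last agent has mean $M+\eps$ and finds a slot with probability $A(q)$. Thus
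\[
\ALG_\pi(I_\eps)\le\Phi(q)+\eps,\qquad\text{where }\Phi(q)=kB(q)+MA(q).
\]
For any function $\varphi$, differentiating in the $N$ success probabilities one at a time gives
$\frac{d}{dq}\bE[\varphi(\Bin(N,q))]=N\,\bE[\varphi(W_q+1)-\varphi(W_q)]$. Hence, for $0<q<1$,
\[
\Phi'(q)=N\big(\Pr[W_q\le k-1]-M\Pr[W_q=k-1]\big)=N\Pr[W_q=k-1]\,\big(h(q)-h(q^*)\big).
\]
The function
\[
h(q)=\sum_{j=0}^{k-1}\frac{\binom{N-1}{j}}{\binom{N-1}{k-1}}\Big(\frac{1-q}{q}\Big)^{k-1-j}
\]
is nonincreasing, so $\Phi$ is maximized at $q^*$. There $\Phi(q^*)=\alpha(k+M)$, and so
$\ALG_\pi(I_\eps)\le\alpha(k+M)+\eps\le(\alpha+\eps)\Proph(I_\eps)$.
\end{proof}

\section{Missing Proofs for Section~\ref{sec:more}}\label{app:more}

\begin{proof}[Proof of Corollary~\ref{cor:forms}]
(a) For every $\vG$, the policy of Lemma~\ref{lem:lower} has $\min\{A(X_\pi),B(X_\pi)\}=\alpha$. When there is only one type, $X_\pi\sim\Bin(N,\rho)$, and~\eqref{eq:between} shows that no policy does better.

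(b) The value $\alpha$ is attained by $\Bin(N,q^*)$. If $A(X)<\alpha$, scale all the means down until $A$ reaches $\alpha$. This does not increase $B$, and afterwards $B\ge\alpha$ by Lemma~\ref{lem:compare}. So $B(X)\ge\alpha>A(X)$, and $X$ is infeasible.

(c) By Jensen's inequality, $Q_j$ is at least as large for the ex-ante relaxation as for the prophet. So it suffices to prove the lower bound for deterministic $\pi$ against the former, and the upper bound for random $\pi$ against the latter.

Apply Lemma~\ref{lem:lower} to the valuations that equal $1$ on types $1,\ldots,j$ and $0$ on the rest. This gives $C_j(\pi)\ge\alpha\min\{\bE[D_j],k\}$ for every $j$, with the same $\pi$, which is the lower bound.

For the upper bound, take $I_\eps$ and let $\Delta_j=r_j-r_{j+1}\ge0$, with $r_{m+1}=0$. The prophet takes $\min\{D_j,k\}$ agents of type at most $j$, so summation by parts gives $\Proph(I_\eps)=\sum_j\Delta_jQ_j$. Likewise $\ALG_\pi(I_\eps)=\sum_j\Delta_jC_j(\pi)$. Adding the constraints~\eqref{eq:cover} with weights $\Delta_j$ and using Lemma~\ref{lem:upper} gives $\theta\le\alpha+\eps$. Now let $\eps\to0$.
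\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Appending a Bernoulli variable of mean $0$ in Corollary~\ref{cor:forms}(b) shows that $\alpha_{k,n+1}\le\alpha_{k,n}$. At $q=\lambda_k/N$, both bounds in~\eqref{eq:between} tend to $\alpha_k$ as $n\to\infty$, so $\alpha_{k,n}\to\alpha_k$.

As in~\eqref{eq:between}, for every $Z\sim\Pois(\lambda)$ the number $1-\alpha_k$ lies between $\bE[(k-Z)^+]/k$ and $\Pr[Z\ge k]$. Fix $c>0$, and for large $k$ take $\lambda=k-d$ with $d=c\sqrt{k\log k}$. We have $\bE[(k-Z)^+]=d+\bE[(Z-k)^+]$ and $\bE[(Z-k)^+]\le\bE|Z-\lambda|\le\sqrt k$. Thus
\begin{equation}\label{eq:unused}
\bE[(k-Z)^+]/k=(c+o(1))\sqrt{\log k/k}.
\end{equation}
Next, Stirling's formula and $d^3/k^2\to0$ give
\[
\Pr[Z=k]\sim\frac{e^d(1-d/k)^k}{\sqrt{2\pi k}}\sim\frac{k^{-c^2/2}}{\sqrt{2\pi k}}.
\]
The ratio $\Pr[Z=j+1]/\Pr[Z=j]=\lambda/(j+1)$ is at most $1-d/k$ for all $j\ge k$, and at least $1-2d/k$ for $k\le j\le k+d-1$. Summing the two geometric series,
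\[
\frac{k}{2d}\big(1-e^{-2d^2/k}\big)\le\frac{\Pr[Z\ge k]}{\Pr[Z=k]}\le\frac kd,
\qquad\text{so}\qquad
\Pr[Z\ge k]=\Theta\Big(\frac{k^{-c^2/2}}{\sqrt{\log k}}\Big).
\]
If $c>1$, this is eventually smaller than~\eqref{eq:unused}, so~\eqref{eq:unused} bounds $1-\alpha_k$ from above. If $c<1$, it is eventually larger, so~\eqref{eq:unused} bounds $1-\alpha_k$ from below. Letting $c\to1$ from both sides completes the proof.
\end{proof}

\end{document}
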